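\documentclass{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Periodicity of spines and the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the periodicity theorem of Klein and
Richter for spines of Poincar\'e complexes. The new top cell is attached
by means of the Hopf map, and duality comes from a single cap product
computation in the smash product with $\CP$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected finite oriented Poincar\'e complex of dimension
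$n\ge 3$, written with one top cell as $X=K\cup_\alpha D^n$, where
$\dim K\le n-1$ (cf.~\cite[Thm.~2.4]{Wall-PC}). The complex $K$ is
known as the \emph{spine} of $X$. The following problem goes back
to~\cite{Hodgson}.

\begin{question}[Hodgson]
Must $\Sigma K$ be the spine of a Poincar\'e complex of dimension $n+2$?
\end{question}

As Klein and Richter point out in~\cite{KR}, the projective plane $\CP$
is a counterexample. They obtain a positive result for the double
suspension, provided that the top cell of $X$ \emph{splits off after
one suspension}. This condition says that $\Sigma\alpha$ is
nullhomotopic, or equivalently that there is a degree one map
$S^{n+1}\to\Sigma X$. Our purpose is to give a short proof of their
theorem.

\begin{bigthm}[{Klein--Richter~\cite[Thm.~A]{KR}}]
\label{main}
Suppose that the top cell of $X$ splits off after one suspension. Then
$\Sigma^2K$ is the spine of a Poincar\'e complex $Y$ of dimension $n+4$,
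and the top cell of $Y$ again splits off after one suspension.
\end{bigthm}

The hypothesis provides a homotopy equivalence
$\Sigma X\simeq\Sigma K\vee S^{n+1}$. Let
\[
\rho\colon S^{n+1}\to\Sigma X
\qquad\text{and}\qquad
f\colon\Sigma X\to\Sigma K
\]
be the corresponding inclusion and projection, and let
$\eta\colon S^3\to S^2$ be the Hopf map. We take $Y$ to be the cofiber of
\begin{equation}
\label{beta}
\beta\colon S^{n+3}\xrightarrow{\ \Sigma^2\rho\ }S^3\wedge X
\xrightarrow{\ \eta\wedge 1_X\ }S^2\wedge X
\xrightarrow{\ \Sigma f\ }S^2\wedge K .
\end{equation}
The middle map has cofiber $\CP\wedge X$, and this is why $Y$ satisfies
duality. After one more suspension $\eta$ can be moved past $f$, which
then annihilates $\rho$. This is why the top cell splits off.

The attaching map in~\cite{KR} is built instead from the James--Hopf
invariant of $f$ and a generalized Whitehead product. To establish
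duality, Klein and Richter use four results of Boardman and
Steer~\cite{BS}: the Cartan formula, the symmetrization formula, the
formula for the Hopf invariant of a Whitehead product, and the
description of the diagonal of a mapping cone. The second and third
must first be extended to spaces which are not suspensions. Their
sequel~\cite{KR2} treats top cells which split off after several
suspensions, using stable Hopf invariants, an equivariant Whitehead
product and James periodicity. The proof below needs none of this. It
uses only the degree of a self-map of a sphere and the basic
properties of singular homology and its products.

Two classical ideas lie behind~\eqref{beta}. Multiplication by $\CP$ is
the usual source of four-fold periodicity in surgery
theory~\cite[Thm.~9.9]{Wall-book}; it is mentioned in~\cite[\S1]{KR2}
as a contrast to the method of that paper. The interchange of
suspension coordinates in Lemma~\ref{split} is the argument for the
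Barratt--Hilton formula~\cite{BH}, \cite[Prop.~3.1]{Toda}.

Theorem~\ref{main} is proved in \S\ref{proof}. In \S\ref{other} we
observe that the same argument, applied to the three Hopf maps, also
gives the cases of~\cite[Thm.~A]{KR2} in which the top cell splits off
after at most eight suspensions.

\section{Poincar\'e duality and smash products}
\label{proof}

Spaces and maps are based, and (co)homology has integer coefficients.
We regard $S^k$ as the $k$-fold smash power of $S^1$ and suspend on the
left, so that $\Sigma^kA=S^k\wedge A$ and
$\Sigma^k\varphi=1_{S^k}\wedge\varphi$.

Poincar\'e complexes are understood in the sense of Wall~\cite{Wall-PC}.
The fundamental class of $X$ gives isomorphisms
$\cap[X]\colon H^k(X)\to H_{n-k}(X)$ for all $k$. For a simply connected
finite complex, the existence of such a class is the definition of a
Poincar\'e complex. We make no assumption on $\pi_1(X)$.

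Write $P=\CP=S^2\cup_\eta D^4$. Let $s\in H_2(P)$ be the class of $S^2$
and $u\in H^2(P)$ the dual generator, so that $u\cap[P]=s$. We denote
reduced cross products by $\wedge$. For $a\in H^j(X)$ with $0<j<n$ we
have
\begin{equation}
\label{product}
(u\wedge a)\cap([P]\wedge[X])=s\wedge(a\cap[X])
\quad\in H_{n+2-j}(P\wedge X).
\end{equation}
Indeed, by naturality of the cap product, this is the image under
$P\times X\to P\wedge X$ of the standard identity~\cite[\S5.6]{Spanier}
\[
(u\times a)\cap([P]\times[X])=(u\cap[P])\times(a\cap[X]),
\]
in which no sign occurs because $u$ and $[P]$ have even degree.

\begin{prop}
\label{duality}
The cofiber $Y=\Sigma^2K\cup_\beta D^{n+4}$ of the map~\eqref{beta} is a
Poincar\'e complex of dimension $n+4$.
\end{prop}

\begin{proof}
Put $\gamma=(\eta\wedge1_X)\circ\Sigma^2\rho$ and
$Z=\Sigma^2X\cup_\gamma D^{n+4}$. The columns of the commutative diagram
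\[
\begin{CD}
S^3\wedge X @<{\Sigma^2\rho}<< S^{n+3} @= S^{n+3}\\
@V{\eta\wedge 1_X}VV @VV{\gamma}V @VV{\beta}V\\
\Sigma^2X @= \Sigma^2X @>{\Sigma f}>> \Sigma^2K\\
@VVV @VV{i}V @VVV\\
P\wedge X @<{g}<< Z @>{q}>> Y
\end{CD}
\]
are cofiber sequences, with $g$ and $q$ the induced maps. The spaces
$\Sigma^2X$ and $\Sigma^2K$ have no homology above degree $n+2$, so the
connecting homomorphisms identify $H_{n+4}$ of the bottom row with
$H_{n+3}$ of the top row. As $\Sigma^2\rho$ is an isomorphism on
$H_{n+3}$, both $g$ and $q$ are isomorphisms on $H_{n+4}$. Define
generators $[Z]$ and $[Y]$ by
\[
g_*[Z]=[P]\wedge[X],\qquad [Y]=q_*[Z].
\]

Call $k$ an \emph{inner degree} if $3\le k\le n+1$. This range is
preserved by $k\mapsto n+4-k$. Since $K$ is connected and
$\dim K\le n-1$, the complex $Y$ is simply connected, and its only
(co)homology outside the inner degrees is a copy of $\Z$ in each of the
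degrees $0$ and $n+4$. There $\cap[Y]$ is an isomorphism, because $[Y]$
is a generator.

In inner degrees, the maps $i$, $\Sigma f$ and $\Sigma^2K\to Y$ induce
isomorphisms on homology and cohomology. Hence so does $q$. In view of
the identity $y\cap[Y]=q_*(q^*y\cap[Z])$, it remains to show that
\[
\cap[Z]\colon H^k(Z)\to H_{n+4-k}(Z)
\]
is an isomorphism for each inner degree $k$.

For $a\in H^{k-2}(X)$ set $\hat a=g^*(u\wedge a)$. The composite $gi$ is
the inclusion $S^2\wedge X\subset P\wedge X$, so $i^*\hat a$ is the
double suspension of $a$. Therefore $a\mapsto\hat a$ is an isomorphism
$H^{k-2}(X)\to H^k(Z)$. By naturality and~\eqref{product},
\[
g_*(\hat a\cap[Z])
=(u\wedge a)\cap([P]\wedge[X])
=s\wedge(a\cap[X])
=g_*i_*\Sigma^2(a\cap[X]).
\]
The K\"unneth theorem shows that $(gi)_*$ is injective, so $g_*$ is
injective in inner degrees. Consequently
\begin{equation}
\label{same}
\hat a\cap[Z]=i_*\Sigma^2(a\cap[X]).
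\end{equation}
By duality for $X$, the right side defines an isomorphism
$H^{k-2}(X)\to H_{n+4-k}(Z)$. Thus $\cap[Z]$ is an isomorphism in degree
$k$.
\end{proof}

\begin{lem}
\label{split}
The map $\Sigma\beta$ is nullhomotopic.
\end{lem}

\begin{proof}
The map $1_{S^1}\wedge\eta\colon S^4\to S^3$ equals the composite
\[
S^1\wedge S^3\xrightarrow{\ \text{switch}\ }S^3\wedge S^1
\xrightarrow{\ \eta\wedge1_{S^1}\ }S^2\wedge S^1
\xrightarrow{\ \text{switch}\ }S^1\wedge S^2 .
\]
The first switch has degree $-1$, so it is homotopic to
$r\wedge1_{S^1}$, where $r\colon S^3\to S^3$ has degree $-1$. The second
has degree $+1$, so it is homotopic to the identity. Hence
$1_{S^1}\wedge\eta\simeq(\eta r)\wedge1_{S^1}$, and
\begin{align*}
\Sigma\beta
&=(1_{S^2}\wedge f)\circ(1_{S^1}\wedge\eta\wedge1_X)
  \circ(1_{S^3}\wedge\rho)\\
&\simeq(1_{S^2}\wedge f)\circ((\eta r)\wedge1_{\Sigma X})
  \circ(1_{S^3}\wedge\rho)\\
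&=(\eta r)\wedge(f\rho).
\end{align*}
The last map is nullhomotopic because $f\rho$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{duality}, $Y=\Sigma^2K\cup_\beta D^{n+4}$ is a
Poincar\'e complex of dimension $n+4$ with spine $\Sigma^2K$. By
Lemma~\ref{split}, its top cell splits off after one suspension.
\end{proof}

\begin{rem}
Equation~\eqref{same} says more than was required. In inner degrees, the
duality isomorphisms of $Y$ are those of $X$ with the grading shifted by
two.
\end{rem}

\section{Periodicity from the other Hopf maps}
\label{other}

The argument applies equally to the quaternionic and octonionic
projective planes. It yields the following statement, which includes
the cases $2\le\ell\le8$ of Klein and Richter's later
theorem~\cite[Thm.~A]{KR2}, with the same number of suspensions of $K$.

\begin{bigthm}
\label{general}
Let $d\in\{2,4,8\}$ and $1\le\ell\le d$, and suppose that
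$\Sigma^\ell\alpha$ is nullhomotopic. Then there is a Poincar\'e complex
$\Sigma^dK\cup_\beta D^{n+2d}$ for which $\Sigma^\ell\beta$ is
nullhomotopic.
\end{bigthm}

\begin{proof}
Let $\rho$ and $f$ be the inclusion of the sphere and the projection
onto $\Sigma^\ell K$ for a splitting
$\Sigma^\ell X\simeq\Sigma^\ell K\vee S^{n+\ell}$. Let
$h\colon S^{2d-1}\to S^d$ be the Hopf map, and define
\[
\beta\colon S^{n+2d-1}
\xrightarrow{\ \Sigma^{2d-1-\ell}\rho\ }S^{2d-1}\wedge X
\xrightarrow{\ h\wedge1_X\ }S^d\wedge X
\xrightarrow{\ \Sigma^{d-\ell}f\ }S^d\wedge K .
\]
The projective plane $P=S^d\cup_hD^{2d}$ has dual generators $u$ and $s$
in degree $d$ with $u\cap[P]=s$. Moreover $\Sigma^dX$ and $\Sigma^dK$
have no homology above degree $n+d\le n+2d-2$. So the proof of
Proposition~\ref{duality} applies, with top degree $n+2d$ and inner
degrees $d+1\le k\le n+d-1$.

Since $d$ is even, the switch $S^d\wedge S^\ell\to S^\ell\wedge S^d$ has
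degree $+1$. As in Lemma~\ref{split}, we get
$1_{S^\ell}\wedge h\simeq(hr)\wedge1_{S^\ell}$, where $r$ is now a
self-map of $S^{2d-1}$ of degree $(-1)^\ell$. Therefore
$\Sigma^\ell\beta\simeq(hr)\wedge(f\rho)$, which is nullhomotopic.
\end{proof}

By Adams's theorem~\cite{Adams}, no map $S^{2d-1}\to S^d$ with $d>8$ has
Hopf invariant one, so this construction does not reach the cases
$\ell>8$ of~\cite[Thm.~A]{KR2}. Do those cases have an equally
elementary proof?

\end{document}
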